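# Baxter $Q$-operators and completeness of the Bethe ansatz for the matrix DST chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the pair of $Q$-operators that Kovalsky and Pronko constructed for the DST chain to the chain with $m\times r$ oscillators per site. Its Baxter equation has order $m+r$. We obtain $r$ quasi-polynomial solutions for all values of the parameters. When the $m\times m$ block of the twist has distinct eigenvalues, we obtain $m$ entire solutions as traces of monodromies of local $M$-operators and compute the wronskian of the full set. We then prove that the Baxter equation gives the whole spectrum, with multiplicities, without any genericity assumption.

## 1. Introduction

The matrix DST (discrete self-trapping) chain carries $mr$ oscillators on each of $N$ sites. In the periodic case its hamiltonian is

$$H=\sum_{k=1}^N\Big[\tfrac12\,{\rm tr}\,(x_kp_k)^2-{\rm tr}\,x_{k+1}p_k\Big],\qquad x_{N+1}=x_1 .\tag{1}$$

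Here $x_k$ is an $m\times r$ matrix of variables and $(p_k)_{ba}=\partial/\partial x_{k,ab}$. The quantum space consists of polynomials in these variables, and their degree $n$ is the number of particles. For $m=1$ the model describes $r$ species of bosons with on-site interaction and one-way hopping.

The Lax operator acts in the auxiliary space $\mathbb C^m\oplus\mathbb C^r$:

$$L_k(v)=\begin{pmatrix}v-\theta_k+x_kp_k&x_k\\ p_k&1\end{pmatrix}.\tag{2}$$

It obeys $R(u-v)L^1(u)L^2(v)=L^2(v)L^1(u)R(u-v)$ with $R(u)=u-P$, where $P$ is the permutation. So does the monodromy matrix

$$T(v)=KL_N(v)\cdots L_1(v),\qquad K=\begin{pmatrix}g&0\\0&\kappa\end{pmatrix}.\tag{3}$$

We allow arbitrary complex $\theta_k$, any invertible $g$ and any invertible $\kappa={\rm diag}(\kappa_1,\dots,\kappa_r)$. The transfer matrices in the exterior and symmetric powers of the auxiliary space are

$$t_j(v)={\rm tr}_{\Lambda^j}T^1(v)\cdots T^j(v+j-1),\qquad h_s(u)={\rm tr}_{S^s}T^1(u)\cdots T^s(u-s+1),\tag{4}$$

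with $t_0=h_0=1$ and $h_s=0$ for $s<0$. It is a standard consequence of the $R$-matrix relation [4, 5] that they all commute and satisfy

$$\sum_j(-1)^jt_j(v)\,h_{s-j}(v+s-1)=\delta_{s0}.\tag{5}$$

The coefficients of the $t_j(v)$ generate the Bethe algebra. For $\theta_k=0$, $K=1$ and $N\ge3$, the coefficient of $v^{N-2}$ in $t_1$ is $\frac12{\rm tr}(\sum_kx_kp_k)^2-H$. The Baxter equation reads

$$\mathcal DQ(v)\equiv\sum_{j=0}^{m+r}(-1)^jt_j(v)\,Q(v+j)=0.\tag{6}$$

For $m=r=1$ the polynomial solution of (6) was constructed in [2]. Kovalsky and Pronko [1], using the method of [3], obtained both solutions and their wronskian. Their chain corresponds to $\theta_k=0$, $g=1$, $\kappa=(-1)^N$. They asked for expressions of the $Q$-operators through the commuting family, at least for small $N$. The same model has recently been studied as the unidirectional Bose–Hubbard chain [6].

A vector version of the Lax operator goes back to [7]. The general operator (2) is an auxiliary object in [8] and belongs to the theory of shifted Yangians [9, 10]. The nested Bethe ansatz for the continuum matrix model is treated in [11]. Full sets of $Q$-operators are known for $gl_n$ spin chains with non-degenerate Lax operators [8, 12, 13]. For finite-dimensional spins, Mukhin, Tarasov and Varchenko proved that all solutions of the Baxter equation are quasi-polynomial [14], and they proved completeness for vector representations [15]. These results do not cover the chain (3), for which only $r$ of the $m+r$ solutions are quasi-polynomial.

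To state our results, put

$$\ell=mN,\qquad \phi(v)=\prod_k(v-\theta_k),\qquad\gamma(v)=\prod_k\Gamma(v-\theta_k).$$

Let $c$ run over the distinct values of the $\kappa_b$, and let $r_c$ be their multiplicities. The group $\prod_cGL(r_c)$ acts on the columns of the $x_k$ and commutes with the $t_j$. By Howe duality [18], its highest vectors form the spaces

$$V_\lambda=\bigotimes_cV_{\lambda^c}.$$

Here $\lambda^c$ is a partition with at most $\min(r_c,\ell)$ rows and $V_{\lambda^c}$ is the irreducible $gl_\ell$-module. It is therefore enough to work in one $V_\lambda$, where $n=\sum_c|\lambda^c|$.

If $b$ is the $i$-th index with $\kappa_b=c$, set $d_b=\lambda^c_i+r_c-i$. A polynomial $q_b$ is called *normalized* if it is monic of degree $d_b$ and contains no other power $v^{d_{b'}}$ with $\kappa_{b'}=\kappa_b$.

A difference operator of the form (6) with $t_0=1$ is called *admissible* if its coefficients are polynomials with the following properties, where $e_j$ denotes the elementary symmetric functions of the eigenvalues.

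- The degree of $t_j$ is at most $N\min(j,m)$.
- The coefficient of $v^{N\min(j,m)}$ is $e_j(g)$ for $j\le m$, and $\det g\cdot e_{j-m}(\kappa)$ for $j\ge m$.
- For $j>r$ the polynomial $t_j$ is divisible by $\phi(v)\phi(v+1)\cdots\phi(v+j-r-1)$.

We prove three statements.

**A.** For all $\theta,g,\kappa$ there are unique normalized operator polynomials $q_b$ on $V_\lambda$ such that $Q^{(1)}_b(v)=\kappa_b^{-v}q_b(v)$, $b=1,\dots,r$, solve (6). The finite recursion (13) expresses them through the $t_j$.

**B.** Let $g$ be diagonal with distinct entries, which is no restriction for $m=1$. Then the traces (17) are $m$ further solutions $Q^{(2)}_a(v)$, entire in $v$. All $m+r$ solutions commute with each other and with the $t_j$. Their wronskian is

$$W(v)=\frac{C\,(\det K)^{-v}}{\gamma(v)\gamma(v+1)\cdots\gamma(v+m-1)},\tag{7}$$

where $C$ is the nonzero number (20).

**C.** For all $\theta,g,\kappa$, the joint eigenvalues of the $t_j$ in $V_\lambda$ are exactly the admissible scalar operators that annihilate $r$ functions $\kappa_b^{-v}q_b(v)$ with normalized $q_b$. More precisely, let $\mathcal A_\lambda$ be the commutative algebra generated by the unknown coefficients of such an operator and of the $q_b$, subject to these equations. Then $\dim\mathcal A_\lambda=\dim V_\lambda$, and the algebraic multiplicity of each eigenvalue equals the multiplicity of the corresponding solution. If $g$ is regular (has a cyclic vector), then the Bethe algebra of $V_\lambda$ is isomorphic to $\mathcal A_\lambda$, the space $V_\lambda$ is its regular representation, and each eigenvalue has exactly one eigenvector up to a factor.

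Statement A is the analogue of the theorem of [14]. To our knowledge B is new for $m+r>2$, and we have not found C in the literature even for the scalar chain.

A small example is $m=1$, $r=N=2$, $\theta_k=0$, $K=1$, $\lambda=(1,1)$. The space $V_\lambda$ is spanned by the two-particle singlet, on which

$$t_1=(v+1)^2+2,\qquad t_2=2v(v+1),\qquad t_3=v^2.$$

We find $\mathcal D1=-2$ and $\mathcal Dv=\mathcal Dv^2=-3$. Hence $q_1=v^2-3/2$ and $q_2=v-3/2$, with the predicted degrees.

## 2. Basic $Q$-operators for the matrix DST model

We write $(v)_e$ and $[v]_e$ for the rising and falling factorials. Colons denote normal ordering, with $x$ to the left of $p$. The logarithms of the eigenvalues of $K$ are fixed once and for all.

The starting point is a closed form of the fused Lax operators, obtained as in the usual proof of the Capelli identities [17]. Take one site with $\theta=0$ and write $L(u)=u\Pi+Y$, where $\Pi$ projects onto $\mathbb C^m$. The same matrix with commuting $x,p$ and with $u=\alpha$ is

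$$\mathcal L(\alpha)=\begin{pmatrix}1&x\\0&1\end{pmatrix}\begin{pmatrix}\alpha&0\\0&1\end{pmatrix}\begin{pmatrix}1&0\\p&1\end{pmatrix}.\tag{8}$$

On symmetric tensors (upper signs) and antisymmetric tensors (lower signs) we have

$$L^1(u)L^2(u\mp1)\cdots L^s(u\mp(s-1))=\ :\!\mathcal L(\alpha)^{\otimes s}\!:\ \Big|_{\alpha^e\to u(u\mp1)\cdots(u\mp(e-1))}.\tag{9}$$

To prove this, note that $Y$ is at most linear in $x$ and that the Wick contraction of $Y^i$ with $Y^j$ is $Y^i\Pi^jP_{ij}$. In the product of the first $j$ factors take a term with $e$ projectors and $j-e$ matrices $Y$. The next factor adds either a normally ordered $Y^{j+1}$, or $\Pi^{j+1}$ with the coefficient $u\mp j+\sum_iP_{i,j+1}$, where $i$ runs over the $j-e$ positions of $Y$. On our tensors $P=\pm1$, so this coefficient is $u\mp e$. Formula (9) follows by induction.

The exponent $e$ counts the indices from $\mathbb C^m$ in the middle factor of (8). In $\Lambda^j$ we have $j-r\le e\le\min(j,m)$, and at the largest value of $e$ both triangular factors contribute the identity. Multiplying over the sites, we see that $\mathcal D$ is admissible. In particular

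$$t_{m+r}(v)=\det K\cdot\phi(v)\cdots\phi(v+m-1).$$

Let $\langle\cdots\rangle$ denote normal ordering followed by $\alpha_k^e\to(v-\theta_k)_e$. By (9),

$$\sum_j(-z)^jt_j(v)=\big\langle\det\big(1-zK\mathcal L_N(\alpha_N)\cdots\mathcal L_1(\alpha_1)\big)\big\rangle.$$

Up to sign, the determinant here is that of the linear system

$$\chi_k=\chi_{k-1}+p_k\psi_{k-1},\quad\psi_k=\alpha_k\psi_{k-1}+x_k\chi_k,\quad\psi_0=zg\psi_N,\quad\chi_0=z\kappa\chi_N.$$

Eliminating all the $\chi_k$ and $\psi_N$ turns it into an $\ell\times\ell$ determinant:

$$\sum_j(-z)^jt_j(v)=\det(-zg)\det(1-z\kappa)\,\big\langle\det\big({\rm diag}(\alpha_k1_m)-J+B\big)\big\rangle.\tag{10}$$

The sign is fixed by setting $x=p=0$. The nonzero $m\times m$ blocks are

$$J_{k,k+1}=1,\qquad J_{N,1}=(zg)^{-1},\qquad B_{kk'}=x_k\big[(1-z\kappa)^{-1}-\mathbf 1_{k'>k}\big]p_{k'}.$$

Formula (10) determines the possible degrees of quasi-polynomial solutions. Let $\Delta f(v)=f(v+1)-f(v)$. Conjugating $\mathcal D$ by $c^{-v}$ amounts to putting $z=(1+\Delta)/c$, with the powers of $\Delta$ on the right. The prefactor in (10) becomes $\eta_c\Delta^{r_c}(1+O(\Delta))$ with $\eta_c\ne0$. The matrix $J$ is regular at $\Delta=0$, while

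$$B=-x^{(c)}p^{(c)}/\Delta+\text{regular terms},$$

where the $\ell\times r_c$ matrix $x^{(c)}$ and the $r_c\times\ell$ matrix $p^{(c)}$ collect the oscillators with $\kappa_b=c$. Write

$$c^v\,\mathcal D\,c^{-v}=\eta_c\sum_j\sigma_{c,j}(v)\Delta^j.\tag{11}$$

All $\sigma_{c,j}$ have degree at most $\ell$, and $\sigma_{c,r_c}$ is monic of degree $\ell$. A term of the determinant contributes to $\sigma_{c,r_c-\nu}$, $\nu\geq1$, only if it contains at least $\nu$ factors $B$. Hence $\deg\sigma_{c,r_c-\nu}\le\ell-\nu$. The coefficient of $v^{\ell-\nu}$ is $(-1)^\nu C_\nu$, where $C_\nu$ is the normally ordered sum of the principal $\nu\times\nu$ minors of $x^{(c)}p^{(c)}$, and $C_0=1$. The Capelli identity [17, 18] states that on $V_\lambda$

$$\sum_\nu(-1)^\nu C_\nu\,[d]_{r_c-\nu}=I_c(d),\qquad I_c(d)=\prod_{b:\ \kappa_b=c}(d-d_b).$$

Therefore

$$\sum_j\sigma_{c,j}\Delta^jv^d=I_c(d)\,v^{d+\ell-r_c}+\text{lower powers}.\tag{12}$$

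If $c^{-v}\sum_ef_ev^e$ solves (6), then (12) gives

$$I_c(e)f_e=-\sum_{e'>e}\Big([v^{e+\ell-r_c}]\sum_j\sigma_{c,j}\Delta^jv^{e'}\Big)f_{e'},\tag{13}$$

where $[v^i]$ denotes the coefficient of $v^i$. So the degree of the polynomial is one of the $d_b$, and the solution is determined by its coefficients $f_{d_b}$.

It follows that the $V_\lambda$-valued solutions of the form $\sum_cc^{-v}\times(\text{polynomial})$ form a space of dimension at most $r\dim V_\lambda$. If this bound is attained, the $f_{d_b}$ can be prescribed freely, and statement A follows.

To produce enough solutions we use the Green function

$$G(v,u)=h_{u-v}(u-1),\qquad s=u-v\in\mathbb Z.$$

By (5), it satisfies $\mathcal DG=\delta_{uv}$ in the variable $v$. Let $g$ be diagonal, and realize $S^s$ as the polynomials of degree $s$ in $\xi_1,\dots,\xi_m,\rho_1,\dots,\rho_r$. By (8) and (9), $G$ is the trace of $K\mathbb L_N\cdots\mathbb L_1$, where

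$$\mathbb L_k=\exp\Big(\sum_{a,b}x_{k,ab}\xi_a\partial_{\rho_b}\Big)\,\frac{\Gamma(u-\theta_k)}{\Gamma(v-\theta_k+n_\rho)}\,\exp\Big(\sum_{a,b}p_{k,ba}\rho_b\partial_{\xi_a}\Big)\tag{14}$$

and $n_\rho$ is the degree in $\rho$.

Consider the diagonal matrix element at $\xi^\beta\rho^\mu$, acting on the $n$-particle subspace. Only finitely many terms of the exponentials contribute, because at most $n$ particles are annihilated and as many are created. In each term $n_\rho$ differs from $|\mu|$ by at most $n$, and the auxiliary derivatives produce a polynomial in $\beta,\mu$. Thus

$$G(v,u)=\gamma(u)\sum_{|\beta|+|\mu|=s}g^\beta\kappa^\mu\,\frac{F(\beta,\mu,v+|\mu|)}{\gamma(v+|\mu|+n)},\tag{15}$$

where $F$ is an operator-valued polynomial that does not depend on $g,\kappa$.

The sum of $g^\beta\kappa^\mu F(\beta,\mu,w)$ over $|\beta|=i$, $|\mu|=j$ has a generating function in $i,j$ that is a sum of products of proper rational functions. For all $i,j\ge0$ this sum therefore equals

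$$\Phi(i,j,w)=\sum_{a,c}g_a^ic^j\,\Phi_{ac}(i,j,w),$$

with polynomials $\Phi_{ac}$. Consequently

$$G(v,u)=\gamma(u)\sum_{w=v}^u\frac{\Phi(u-w,w-v,w)}{\gamma(w+n)}.\tag{16}$$

Suppose first that $\theta_k-\theta_1\notin\mathbb Z$ for $k>1$. Work on the lattice $\theta_1+\mathbb Z$ and take $u=\theta_1+1,\dots,\theta_1+m+r$. Then $\gamma(u)$ is finite, and $1/\gamma(w+n)$ vanishes for $w\le\theta_1-n$. For $v\le\theta_1-n$ the range of summation in (16) is therefore fixed, and $G(v,u)$ is a quasi-polynomial in $v$ with bases $c^{-1}$.

Apply these $m+r$ functions to vectors of $V_\lambda$. The resulting linear combinations solve (6) for $v\le\theta_1$. Their values at $\theta_1+1,\dots,\theta_1+m+r$ are arbitrary, since $G(u,u)=1$ and $G(v,u)=0$ for $v>u$. Equation (6) defines the map

$$\big(f(v+1),\dots,f(v+m+r)\big)\mapsto\big(f(v),\dots,f(v+m+r-1)\big).$$

This map is invertible unless $t_{m+r}(v)=0$, in which case its kernel has dimension $\dim V_\lambda$. That happens at exactly $m$ points of the lattice. Hence $r\dim V_\lambda$ of our solutions remain independent as $v\to-\infty$.

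A quasi-polynomial that solves (6) on a half-lattice solves it identically, and so does each of its components $c^{-v}\times(\text{polynomial})$. The bound is thus attained in this case.

Conjugating $g$ amounts to a linear change of the rows of the $x_k$, which preserves $V_\lambda$. So the bound is attained for a dense set of $(\theta,g)$. The degrees are bounded by (12), and the kernel of a finite matrix cannot lose dimension in a limit. Hence the bound is attained for all $(\theta,g)$; the same continuity principle is used in [14]. This proves A.

We now construct the entire solutions. Let $g$ be diagonal with distinct entries. The numbers $n_a$ of particles in the rows $a=1,\dots,m$ commute with the $t_j$, and we fix their values.

For each $a$, take as auxiliary space the polynomials in all $\rho_b$ and in the $\xi_{a'}$ with $a'\ne a$, and set $\xi_a=1$. Let $U_k^{(a)}$ be the substitution $x_{k,ab}\to\rho_b$, $b=1,\dots,r$. Define

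$$M^{(a)}_k(v)=\exp\Big(\sum_{a',b}x_{k,a'b}\xi_{a'}\partial_{\rho_b}\Big)\frac1{\Gamma(v-\theta_k+n_\rho)}\exp\Big(\sum_{a'\ne a,\,b}p_{k,ba'}\rho_b\partial_{\xi_{a'}}\Big)U^{(a)}_k,$$

$$Q^{(2)}_a(v)=g_a^{-v}\prod_{a'\ne a}\Big(1-\frac{g_{a'}}{g_a}\Big)\ {\rm Tr}\Big[\frac K{g_a}\,M_N^{(a)}(v)\cdots M_1^{(a)}(v)\Big].\tag{17}$$

Here $K/g_a$ multiplies $\xi_{a'}$ by $g_{a'}/g_a$ and $\rho_b$ by $\kappa_b/g_a$.

The trace over the $\xi_{a'}$ is a geometric series with polynomial coefficients. It is understood as its rational sum, which has poles only at $g_{a'}=g_a$. The remaining trace over $\rho$ converges for all $v$ and $\kappa$, locally uniformly, because of the gamma functions. For $m=r=1$, formula (17) is the second operator of [1], up to signs, a shift of the argument and a periodic factor.

To prove that (17) solves (6), we extract it from $G$ at large $s$. Extracting $Q$-operators from transfer matrices in this general way is familiar for compact chains [13]. Extend $\Phi$ to negative $i$ by its quasi-polynomial expression, and write the sum in (16) as $G_+-G_-$. Here $G_+$ is the sum over $w\ge v$ and $G_-$ is the sum over $w>u$. Both series converge. For fixed $v$ and $s\to\infty$, the series $G_-$ decays faster than any exponential, while

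$$G_+=\sum_ag_a^s\,G_a(s,v)$$

with $G_a$ polynomial in $s$.

A quasi-polynomial in $s$ that decays faster than any exponential vanishes. Apply this to $\mathcal DG_+$, and to the value at $G_+$ of any linear functional that vanishes on the Bethe algebra. We conclude that $\mathcal DG_+=0$ and that all coefficients of the $G_a$ lie in the Bethe algebra of the subspace with fixed $n_1,\dots,n_m$.

The function $g_a^sG_a$ is obtained from the sum in (15) by putting $\beta_a=s-|\mu|-\sum_{a'\ne a}\beta_{a'}$ and letting the other exponents run over all non-negative integers. Indeed, if $|g_{a'}|<|g_a|$ for all $a'\ne a$, the terms added at fixed $\mu$ are exponentially smaller than $g_a^s$. For other $g$ the assertion follows because, at fixed $\mu$, both expressions are rational in $g$.

Each derivative $\partial_{\xi_a}$ in (14) gives one factor linear in $s$ and annihilates one particle of row $a$. So $G_a$ has degree at most $n_a$ in $s$. Its coefficient of $s^{n_a}$ comes from annihilating all the particles of row $a$, which is the action of the $U_k^{(a)}$. This coefficient is therefore the trace in (17). Taking the coefficient of $g_a^ss^{n_a}$ in $\mathcal DG_+=0$, we find that $Q^{(2)}_a$ solves (6).

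We have also shown that $Q^{(2)}_a$ lies in the Bethe algebra, which gives all the commutativity claims in B. For $m=1$, $g=1$ its expression through the commuting family is

$$Q^{(2)}(v)=\lim_{s\to\infty}\frac{h_s(v+s-1)}{s^n\,\gamma(v+s)},\tag{18}$$

where (5) expresses $h_s$ through the $t_j$.

For the wronskian we need the behaviour of (17) as $v\to+\infty$ along any lattice $v_0+\mathbb Z$. In $\gamma(v)Q^{(2)}_a(v)$, site $k$ carries the weight $1/(v-\theta_k)_{n_\rho}$. Here $n_\rho$ is the number of incoming $\rho$-quanta plus the number of particles annihilated at the site. The sum of these numbers over the sites is at least $n_a$.

Equality requires that no $\rho$-quanta pass between sites and that no particle of another row be annihilated. Then no $\partial_{\xi_{a'}}$ occurs, so no $\xi_{a'}$ can be created in a diagonal element. Every particle thus returns to its own site and row. These terms give the identity operator times $\prod_{a'\ne a}(1-g_{a'}/g_a)^{-1}$.

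The other terms with $|\mu|=j$ are bounded in total by ${\rm const}^{\,j+1}|v|^{-\max(n_a+1,\,j-n)}$. Summing over $j$, we get

$$Q_a^{(2)}(v)=\frac{g_a^{-v}\,v^{-n_a}}{\gamma(v)}\big(1+O(1/v)\big).\tag{19}$$

Let $\mathbf Q$ be the column $(Q^{(2)}_1,\dots,Q^{(2)}_m,Q^{(1)}_1,\dots,Q^{(1)}_r)$ and put

$$W(v)=\det\big[\mathbf Q(v),\dots,\mathbf Q(v+m+r-1)\big].$$

Equation (6) gives $W(v)=t_{m+r}(v)W(v+1)$. Hence (7) holds with a periodic operator $C(v)$, which we compute as a limit at $v\to+\infty$ by Laplace expansion.

By (19), the minor of the $Q^{(2)}$ in the first $m$ columns is

$$\frac{(\det g)^{-v}\,v^{-n}}{\gamma(v)\cdots\gamma(v+m-1)}\Big(\prod_{a<a'}(g_{a'}^{-1}-g_a^{-1})+O(1/v)\Big).$$

Their other $m\times m$ minors are smaller by at least a factor $v^{-N}$.

In a minor of the $Q^{(1)}$, expand $q_b(v+j)=\sum_i\binom ji\Delta^iq_b(v)$. Rows with equal $\kappa_b$ must use different $i$. So every $r\times r$ minor is $(\det\kappa)^{-v}$ times a polynomial of degree at most $\sum_bd_b-\sum_c\binom{r_c}2=n$. For consecutive columns its leading coefficient is a confluent Vandermonde determinant. The powers of $v$ cancel, and we obtain

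$$C=(\det\kappa)^{-m}\prod_{a<a'}(g_{a'}^{-1}-g_a^{-1})\prod_{\substack{b<b'\\ \kappa_b\ne\kappa_{b'}}}(\kappa_{b'}^{-1}-\kappa_b^{-1})\prod_{\substack{b<b'\\ \kappa_b=\kappa_{b'}}}\frac{d_{b'}-d_b}{\kappa_b}.\tag{20}$$

This completes the proof of B.

The transfer matrices are now generalized wronskians. By Cramer's rule, deleting the column $\mathbf Q(v+j)$ from $[\mathbf Q(v),\dots,\mathbf Q(v+m+r)]$ leaves the determinant $t_j(v)W(v+1)$. Moreover, for $s\ge0$,

$$\det\big[\mathbf Q(u-s),\mathbf Q(u+1),\dots,\mathbf Q(u+m+r-1)\big]=W(u)\,h_s(u-1).\tag{21}$$

Indeed, as functions of $v=u-s$, both sides solve (6) for $v<u$, and they agree at $v=u,\dots,u+m+r-1$. Formula (21) extends the final wronskian-type relation of [1] to all $m$ and $r$.

For $m=1$, $g=1$ the wronskian of the $Q^{(1)}_b$ also has a local form. Define an operator, polynomial in $u$, by

$$\mathcal Q(u)f=\int_{\mathbb R_+^N}\prod_k\frac{\alpha_k^{u-\theta_k-1}e^{-\alpha_k}\,d\alpha_k}{\Gamma(u-\theta_k)}\ f(\alpha_1x_1-x_2,\ \dots,\ \alpha_Nx_N-x_1\kappa)$$

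for ${\rm Re}(u-\theta_k)>0$. This is the $r$-component version of the operator of [2].

The series $G_+$ is the trace, over all polynomials in $\rho$, of the twisted product of the operators $\mathbb L_k/\Gamma(u-\theta_k)$ with $\xi=1$. Such an operator maps $x_k^\beta\rho^\mu$ to

$$\sum_{\beta'\le\beta}\binom\beta{\beta'}\frac{[s-|\mu|]_{|\beta'|}\,x_k^{\beta-\beta'}(x_k+\rho)^{\mu+\beta'}}{\Gamma(v-\theta_k+|\mu|+|\beta'|)}=\sum_{\beta'\le\beta}\binom\beta{\beta'}(u-\theta_k)_{|\beta'|}(-\rho)^{\beta-\beta'}M_k(v)\,x_k^{\beta'}\rho^\mu.$$

The equality follows by writing $x_k=(x_k+\rho)-\rho$ and using the Chu–Vandermonde sum. Since $M_{k+1}$ begins with the substitution $x_{k+1}\to\rho$, the factor $-\rho$ acts in the trace as $-x_{k+1}$, and at the last site as $-x_1\kappa$. Hence $G_+=Q^{(2)}(v)\mathcal Q(u)$.

At fixed $u$ the series $G_-$ is a quasi-polynomial solution in $v$, and so it is a combination of the $Q^{(1)}_b$. Comparing the coefficients of $Q^{(2)}(v)$ in (21), we arrive at

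$$\det\big[Q^{(1)}_b(u+j)\big]_{b,j=1}^r=C\,(\det\kappa)^{-u}\,\mathcal Q(u).\tag{22}$$

## 3. Completeness of the spectrum

We now prove C. The idea of using the principal grading and the top component of a complete intersection is due to Feigin, Frenkel and Rybnikov [16], who applied it to Gaudin models. The work here is to show that the difference equation (6) has leading terms to which this idea applies.

We first choose convenient generators of $\mathcal A_\lambda$. For $i=Ne+i'$ with $0\le i'<N$ and $0\le e<m$, put

$$\phi_i(v)=v^{i'}\phi(v)\cdots\phi(v+e-1).$$

This polynomial is monic of degree $i$. By the definition of admissibility, the difference of two admissible symbols $\sum_j(-z)^jt_j(v)$ has the unique form

$$\sum_{i=0}^{\ell-1}\phi_i(v)\,z^{e+1}Z_i(z),\qquad\deg Z_i<r,$$

and every such expression occurs.

Define $\sigma_{c,j}$ for any admissible operator by (11). For fixed $i$, the $r$ numbers $[v^i]\sigma_{c,j}$ with $j<r_c$ are, up to constant factors, Taylor coefficients of the $v^i$-part of the symbol at the points $z=1/c$. By Hermite interpolation they determine $Z_i$ once the $Z_{i''}$ with $i''>i$ are known.

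Hence the numbers $[v^i]\sigma_{c,r_c-\nu}$, with $0\le i<\ell$ and $1\le\nu\le r_c$, are affine coordinates on the set of admissible operators. Moreover, the $v^i$-part of the symbol depends only on the coordinates with index at least $i$. We assign the weights

$${\rm wt}\,[v^i]\sigma_{c,r_c-\nu}=\ell-\nu-i,\qquad{\rm wt}\,[v^e]q_b=d_b-e,\qquad{\rm wt}\,v=1.\tag{23}$$

In $\mathcal A_\lambda$ the coordinates of negative weight vanish and those of weight zero are numbers. To see this, let $e=\max_j(\deg\sigma_{c,j}-j)$ and $s_j=[v^{e+j}]\sigma_{c,j}$. The top coefficient of the equation for $q_b$ gives

$$\sum_js_j[d_b]_j=0\qquad\text{for all }b\text{ with }\kappa_b=c.$$

If $e>\ell-r_c$, only $j<r_c$ occur. As the $r_c$ numbers $d_b$ are distinct, all $s_j$ would then vanish, which is a contradiction. So $e=\ell-r_c$, and the monic polynomial $\sum_js_j[d]_j$ equals $I_c(d)$.

After these substitutions all generators have positive weight. For $j\ge r_c$ and $i<\ell$, the coefficient $[v^i]\sigma_{c,j}$ has weight at most $\ell-1-i$. Since $\Delta=\partial_v+\text{higher derivatives}$, the equation $\sum_j\sigma_{c,j}\Delta^jq_b=0$ has total weight at most $\ell-r_c+d_b$. Its part of exactly this weight is

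$$\Big(v^\ell\partial_v^{\,r_c}+\sum_{\nu=1}^{r_c}\sigma_{c,r_c-\nu}(v)\,\partial_v^{\,r_c-\nu}\Big)q_b(v)=0,\qquad\kappa_b=c.\tag{24}$$

Let $\mathcal A^0$ be the graded algebra defined by the coefficients of (24). The associated graded algebra of $\mathcal A_\lambda$ is a quotient of $\mathcal A^0$, so $\dim\mathcal A_\lambda\le\dim\mathcal A^0$.

The only complex solution of (24) is the origin. Indeed, for each $c$ the $q_b$ form a fundamental system of an equation whose only finite singular point is $v=0$. Their differential wronskian is therefore a multiple of $v^{|\lambda^c|}$. It follows that the sum of the $r_c$ distinct orders of vanishing at zero in their span equals the sum of their degrees.

List the orders and the degrees increasingly. The subspace with degree at most the $i$-th degree has dimension $i$. The subspace with order at least the $i$-th order has dimension $r_c-i+1$. They intersect, so the $i$-th order is at most the $i$-th degree. Since the sums agree, the two are equal, and the intersection contains the corresponding monomial. By normalization $q_b=v^{d_b}$. Then (24) is an Euler equation, and all its coefficients of positive weight vanish.

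Next we count generators and relations for each $c$.

- The coefficients of the $q_b$ have as their weights the hook lengths of $\lambda^c$.
- For $i\le\min(r_c,\ell)$, the polynomial $\sigma_{c,r_c-i}$ gives generators of weights $1,\dots,\ell-i$.
- For the same $i$, the equation for the $i$-th polynomial $q_b$ gives relations of weights $1,\dots,\ell-i+\lambda_i^c$. Its coefficient of weight zero is $I_c(d_b)=0$. The equations with $i>\ell$ are empty.

The numbers of generators and relations agree. So $\mathcal A^0$ is a finite-dimensional complete intersection, with Hilbert series

$$\prod_c\prod_{(i,j)\in\lambda^c}\frac{1-\tau^{\ell+j-i}}{1-\tau^{{\rm hook}(i,j)}}.\tag{25}$$

Such an algebra is Gorenstein [20]: its top component is one-dimensional and lies in every nonzero ideal. The same count shows that $\mathcal A_\lambda$ is a complete intersection too.

Now let $g$ be regular. After conjugation we may assume that $g^{-1}$ has ones just above the diagonal and zeros above them. Number the rows $(k,a)$ by $\iota=k+N(a-1)$ and give the variable $x_{k,ab}$ the degree $\iota$.

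This is the principal grading of $V_\lambda$, and we shift it to start from zero. By the hook-content formula [19], the graded dimension of $V_\lambda$ is exactly (25). Let $\omega$ span its lowest component.

By A and the admissibility of $\mathcal D$, the algebra $\mathcal A_\lambda$ acts on $V_\lambda$, and its image is the Bethe algebra. We claim that each generator raises the degree by at most its weight (23).

In (10), the entry $B_{\iota\iota'}$ has degree $\iota-\iota'$, while $J_{\iota\iota'}=0$ for $\iota'>\iota+1$. In each term of the determinant the differences $\iota-\iota'$ add up to zero. So the term raises the degree by at most its number of factors $J$. A term contributing to $[v^i]\sigma_{c,r_c-\nu}$ has at least $i$ factors $\alpha$ and at least $\nu$ factors $B$, hence at most $\ell-\nu-i$ factors $J$. This proves the claim for the $\sigma$-coordinates. For the coefficients of $q_b$ it follows from (13) by descending induction.

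Take from each generator its homogeneous part of degree equal to its weight. These parts commute and satisfy (24), so $V_\lambda$ is a graded $\mathcal A^0$-module.

We need one of these parts explicitly. For $\ell\geq2$, the generator $[v^{\ell-2}]\sigma_{c,r_c-1}$ has weight one. Its part of degree one comes only from the transpositions $(\iota,\iota+1)$ with one factor $J$ and one factor $B$. It equals

$$f_c=-\sum_{\iota=1}^{\ell-1}J_{\iota,\iota+1}\big|_{z=1/c}\,\big(x^{(c)}p^{(c)}\big)_{\iota+1,\iota}.$$

Each coefficient $J_{\iota,\iota+1}$ is $1$ or $c$. Thus $f_c$ is a principal nilpotent element of $gl_\ell$, acting in the factor $V_{\lambda^c}$.

Let $D_c$ be the top degree of that factor. By the representation theory of the principal $sl_2$,

$$\prod_cf_c^{D_c}\,\omega\ne0.$$

For $\ell=1$ all $D_c$ vanish and this is trivial. So the top component of $\mathcal A^0$ does not annihilate $\omega$, and therefore the annihilator of $\omega$ in $\mathcal A^0$ is zero. Comparing dimensions by (25), we get $\mathcal A^0\omega=V_\lambda$.

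Induction on the degree now gives $\mathcal A_\lambda\omega=V_\lambda$. Since $\dim\mathcal A_\lambda\le\dim\mathcal A^0=\dim V_\lambda$, the map

$$\mathcal A_\lambda\to V_\lambda,\qquad y\mapsto y\,\omega,\tag{26}$$

is an isomorphism. The generalized eigenspaces are thus the local factors of $\mathcal A_\lambda$. Each of them is Gorenstein, so it contains exactly one eigenvector up to a factor. In particular, the Bethe algebra is maximal commutative in ${\rm End}\,V_\lambda$.

It remains to treat non-regular $g$, which includes the periodic chain (1) with $m>1$. The algebra $\mathcal A_\lambda$ depends on $g$ only through its characteristic polynomial. Any $g$ is a limit of conjugates of a regular matrix with the same characteristic polynomial.

Take any linear combination of the coefficients of the $t_j$. Its characteristic polynomial on $V_\lambda$ is continuous in $g$ and constant on conjugacy classes. So the joint eigenvalues and their algebraic multiplicities are the same as for that regular matrix. This completes the proof of C.

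## 4. Conclusion

For the matrix DST chain with distinct $g_a$ we have obtained a full set of $m+r$ commuting solutions of the Baxter equation, together with their wronskian-type relations. The quasi-polynomial solutions exist for all twists and determine the spectrum with its multiplicities, including in the homogeneous periodic chain. For $m=r=1$, formulas (13) and (18) express both operators of [1] through the commuting family for every $N$, as was asked there for small $N$.

Several questions remain open. When some $g_a$ coincide, the traces (17) can have poles, and we have not constructed a regularized set of entire solutions. For non-regular $g$ we have determined the algebraic multiplicities but not the number of eigenvectors. Neither limitation arises for $m=1$. It would also be useful to have local $M$-operators for each $Q^{(1)}_b$ separately, and to know for which couplings the homogeneous chain has no Jordan blocks.

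## References

1. A. E. Kovalsky, G. P. Pronko, *Baxter Q-operators for integrable DST chain*, arXiv:nlin/0203030.
2. V. B. Kuznetsov, M. Salerno, E. K. Sklyanin, *Quantum Bäcklund transformation for the integrable DST model*, arXiv:solv-int/9908002.
3. G. P. Pronko, *On Baxter Q-operators for Toda chain*, arXiv:nlin/0003002.
4. P. P. Kulish, E. K. Sklyanin, *Quantum spectral transform method. Recent developments*, Lect. Notes Phys. 151 (1982) 61.
5. A. Chervov, G. Falqui, V. Rubtsov, *Algebraic properties of Manin matrices 1*, Adv. Appl. Math. 43 (2009) 239.
6. M. Zheng, Y. Qiao, Y. Wang, J. Cao, S. Chen, *Exact solution of the Bose Hubbard model with unidirectional hopping*, arXiv:2305.00439.
7. A. Kundu, O. Ragnisco, *A simple lattice version of the nonlinear Schrödinger equation and its deformation with exact quantum solution*, arXiv:hep-th/9401066.
8. V. V. Bazhanov, R. Frassek, T. Łukowski, C. Meneghelli, M. Staudacher, *Baxter Q-operators and representations of Yangians*, arXiv:1010.3699.
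9. R. Frassek, V. Pestun, A. Tsymbaliuk, *Lax matrices from antidominantly shifted Yangians and quantum affine algebras: A-type*, arXiv:2001.04929.
10. V. Krylov, L. Rybnikov, *Bethe subalgebras in antidominantly shifted Yangians*, arXiv:2205.04700.
11. H. Köper, T. Gasenzer, *Quantum integrable matrix models of spinor Bose gases in one spatial dimension*, arXiv:2604.27885.
12. S. E. Derkachov, A. N. Manashov, *Factorization of R-matrix and Baxter Q-operators for generic sl(N) spin chains*, arXiv:0809.2050.
13. V. Kazakov, S. Leurent, Z. Tsuboi, Commun. Math. Phys. 311 (2012) 787; Z. Tsuboi, arXiv:2607.17642.
14. E. Mukhin, V. Tarasov, A. Varchenko, *Generating operator of XXX or Gaudin transfer matrices has quasi-exponential kernel*, arXiv:math/0703893.
15. E. Mukhin, V. Tarasov, A. Varchenko, *Spaces of quasi-exponentials and representations of the Yangian $Y(gl_N)$*, arXiv:1303.1578.
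16. B. Feigin, E. Frenkel, L. Rybnikov, *Opers with irregular singularity and spectra of the shift of argument subalgebra*, arXiv:0712.1183.
17. A. Okounkov, *Quantum immanants and higher Capelli identities*, Transform. Groups 1 (1996) 99.
18. R. Howe, T. Umeda, *The Capelli identity, the double commutant theorem, and multiplicity-free actions*, Math. Ann. 290 (1991) 565.
19. I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford, 1995, Ch. I, §3.
20. D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Springer, 1995, Ch. 21.
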